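\documentclass[tbtags,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cd}{\circledast}
\DeclareMathOperator{\Exp}{Exp}

\title{The factorization of the double Macdonald polynomials by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blondeau-Fournier, Lapointe and Mathieu discovered that a Macdonald superpolynomial of large fermionic degree, written in bisymmetric form, is a product of two ordinary Macdonald polynomials. We give a short proof of this theorem which uses only the triangularity and the Cauchy identity of the ordinary Macdonald polynomials. Orthogonality is obtained by completing a square in the exponent of the reproducing kernel, and triangularity by multiplying three leading monomials. Existence, stability and the norm come out of the same argument.

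As a side result, we show that the factorization of the polynomial indexed by $(\la,\mu)$, known for fermionic degree $m\geq|\la|+|\mu|$, already holds for $m\geq\ell(\la)+\mu_1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From Macdonald superpolynomials to double Macdonald polynomials}
The Macdonald superpolynomials of \cite{BDLM1,BDLM2} depend on $N$ commuting variables and on $N$ anticommuting variables $\theta_1,\dots,\theta_N$. In fermionic degree $m$, such a superpolynomial is determined by its coefficient of $\theta_1\cdots\theta_m$. Call the commuting variables $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_{N-m})$. The coefficient is then $\Delta(x)=\prod_{i<j}(x_i-x_j)$ times a \emph{bisymmetric} polynomial, that is, one symmetric in $x$ and in $y$ separately. As in \cite{BLM}, we work with the bisymmetric polynomials only.

Throughout, $n$ is an integer with $0\leq n\leq N-m$. The homogeneous bisymmetric polynomials of degree $n$ over $\mathbb Q(q,t)$ have the two bases
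\begin{equation}
m_{\la,\mu}=s_\la(x)\,m_\mu(y)\qquad\text{and}\qquad p_{\la,\mu}=s_\la(x)\,p_\mu(x,y),
\end{equation}
indexed by the pairs of partitions with $|\la|+|\mu|=n$ and $\ell(\la)\leq m$. They carry the scalar product
\begin{equation}\label{sp}
\LL p_{\la,\mu},p_{\om,\eta}\RR=\delta_{\la\om}\,\delta_{\mu\eta}\,q^{|\la|}z_\mu(q,t).
\end{equation}
(The standard notation is recalled in Section~\ref{Sdef}.)

Two orderings of the indices are in use. For the first, let $\delta^m=(m-1,\dots,1,0)$, attach to $(\la,\mu)$ the superpartition $\La=(\la+\delta^m;\mu)$, and set
\begin{equation}
\La^*=(\la+\delta^m)\cup\mu,\qquad \La^\cd=(\la+\delta^{m+1})\cup\mu .
\end{equation}
We always write $\Om$ for the superpartition attached to $(\om,\eta)$. The dominance ordering on superpartitions is
\begin{equation}\label{ord1}
\Om\leq\La\quad\text{iff}\quad \Om^*\leq\La^*\ \text{ and }\ \Om^\cd\leq\La^\cd .
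\end{equation}
The second ordering does not involve $m$. With $|\la|_i=\la_1+\cdots+\la_i$, it reads
\begin{equation}\label{ord2}
(\om,\eta)\preceq(\la,\mu)\quad\text{iff}\quad |\om|_i\leq|\la|_i\ \text{ and }\ |\om|+|\eta|_j\leq|\la|+|\mu|_j\quad\text{for all } i,j .
\end{equation}
For either ordering, one asks for a family of bisymmetric polynomials such that
\begin{equation}\label{cond}
\begin{array}{ll}
1)& P_{\la,\mu}=m_{\la,\mu}+\text{lower terms},\\[2pt]
2)& \LL P_{\la,\mu},P_{\om,\eta}\RR=0\quad\text{if}\quad(\la,\mu)\neq(\om,\eta).
\end{array}
\end{equation}
With the ordering \eqref{ord1} there is a unique solution for every $m$ \cite[Theorem~1]{BDLM2}. It is the bisymmetric form of the Macdonald superpolynomials, and we denote it $P_\La$. With the ordering \eqref{ord2}, in the \emph{stable sector} $m\geq n$, the conditions define the \emph{double Macdonald polynomials} of \cite{BLM}.

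\subsection{Statement of the main results}
Let $X=x_1+\cdots+x_m$ and $Y=y_1+\cdots+y_{N-m}$. In plethystic notation, put
\begin{equation}\label{defF}
F_{\la,\mu}=P_\la^{(q,qt)}[Z]\;P_\mu^{(qt,t)}[Y],\qquad\text{where}\quad Z=X+\frac{q(1-t)}{1-qt}\,Y
\end{equation}
and $P_\la^{(q,t)}$ is the ordinary Macdonald polynomial. Our purpose is to give a short proof of the main theorem of \cite{BLM} (Theorem~5 there, together with Theorem~2).

\begin{theorem}[Blondeau-Fournier, Lapointe, Mathieu]\label{main}
Suppose that $m\geq n$ and $N-m\geq n$. For each of the orderings \eqref{ord1} and \eqref{ord2}, the conditions \eqref{cond} have exactly one solution, and in both cases it is
\[
P_{\la,\mu}=P_\la^{(q,qt)}\!\left[X+\frac{q(1-t)}{1-qt}\,Y\right]P_\mu^{(qt,t)}[Y].
\]
In particular, the monomial expansion of $P_{\la,\mu}$ does not depend on $m$ or $N$.
\end{theorem}

According to \cite{BLM}, the case $\la=\emptyset$ goes back to Baker, Dunkl and Forrester \cite{BDF}. The only proof of the general case known to us is that of \cite{BLM}, which has three parts. A second scalar product is introduced and identified with \eqref{sp}, by comparing the recursions that the adjoints of two families of power-sums induce on the two sides \cite[Lemma~4]{BLM}. Triangularity is then derived from Littlewood--Richardson expansions. Finally, the two orderings are shown to be equivalent through a study of diagrams that occupies most of \cite[Appendix~B]{BLM}. Gonz\'alez and Lapointe \cite{GL} extended the factorization to any number of alphabets, by an induction which takes \cite[Lemma~4]{BLM} as its starting point.

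We keep from \cite{BLM} the plan of testing the conditions \eqref{cond} on the product, and replace each of the three parts.
\begin{itemize}
\item The second scalar product and the recursions give way to the single identity \eqref{square} between two bilinear forms in two letters. The identity also explains the formula, since $Z$ and the parameters $(q,qt)$ and $(qt,t)$ are what one finds on completing the square.
\item The ordering \eqref{ord2} is read as an ordering on monomials that is compatible with multiplication. Each factor can then be treated alone.
\item Since existence is proved rather than quoted, only one implication between the orderings is needed. It is a direct estimate of partial sums.
\end{itemize}
Proving orthogonality from a kernel is Macdonald's method \cite[I (4.6), VI (2.7)]{Mac}. The kernel of \eqref{sp} appears in \cite[Section~3.3]{BLM} and in \cite{GL}, where its expansion in the $P_{\la,\mu}$ is a consequence of the theorem. Here that expansion is the first step.

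With a little more work, the bound on $m$ can be lowered.

\begin{theorem}\label{ext}
Suppose that $N-m\geq|\la|+|\mu|$ and $m\geq\ell(\la)+\mu_1$. Then $P_\La=F_{\la,\mu}$.
\end{theorem}

The inequality $m\geq\ell(\la)+\mu_1$ occurs in \cite[Appendix~B]{BLM}, where it keeps the cells of $\la$ and $\mu$ apart in the diagram of $\La$. We have not seen the factorization stated in this range for general $\la$ and $\mu$.

\subsection{Outline}
Section~\ref{Sdef} fixes the notation and states the two classical facts on which the proof rests. Section~\ref{Sproof} is the entire proof of Theorem~\ref{main}. The supplementary Theorem~\ref{ext} is proved in Section~\ref{Sext}, on which nothing earlier depends.

\section{Definitions}\label{Sdef}

Our conventions are those of \cite{Mac}. Partitions are padded with zeros, $\ell(\la)$ is the number of nonzero parts of $\la$, and $\la'$ is its conjugate. For any vector $\alpha$ we write $|\alpha|_k=\alpha_1+\cdots+\alpha_k$. Dominance between partitions of the same size is defined by $\nu\leq\la$ iff $|\nu|_k\leq|\la|_k$ for all $k$. The sum $\la+\mu$ is taken entry by entry, while $\la\cup\mu$ lists the parts of $\la$ and $\mu$ in decreasing order. Hence
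\begin{equation}\label{union}
|\la\cup\mu|_k=\max_{i+j=k}\bigl(|\la|_i+|\mu|_j\bigr).
\end{equation}
The Schur, monomial and power-sum symmetric functions are $s_\la$, $m_\la$ and $p_\la$. If $\mu$ has $n_r$ parts equal to $r$, then
\[
z_\mu(q,t)=\prod_{r\geq1}n_r!\left(r\,\frac{1-q^r}{1-t^r}\right)^{n_r}.
\]

Let $A$ be a rational expression in $q$, $t$ and the variables. Then $p_r[A]$ is obtained from $A$ by raising all these letters to the power $r$. For a symmetric function $f$ over $\mathbb Q(q,t)$, one gets $f[A]$ by writing $f$ in power-sums and replacing each $p_r$ by $p_r[A]$, the coefficients of $f$ being left unchanged. The series $\Exp[A]=\exp\sum_{r\geq1}p_r[A]/r$ satisfies $\Exp[A+B]=\Exp[A]\Exp[B]$.

We need two properties of the Macdonald polynomials. The first is their triangularity \cite[VI (4.7)]{Mac}:
\begin{equation}\label{tri}
P_\la^{(q,t)}=m_\la+\text{a linear combination of the $m_\nu$ with $\nu<\la$}.
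\end{equation}
The second is the Cauchy identity \cite[VI (2.6), (4.13)]{Mac}:
\begin{equation}\label{cauchy}
\Exp\!\left[\frac{1-t}{1-q}AB\right]=\sum_\la\frac{p_\la[A]\,p_\la[B]}{z_\la(q,t)}=\sum_\la b_\la(q,t)\,P_\la^{(q,t)}[A]\,P_\la^{(q,t)}[B].
\end{equation}
Here $b_\la(q,t)$ is a nonzero rational function, the inverse of the squared norm of $P_\la^{(q,t)}$. At $q=t$ the identity becomes $\Exp[AB]=\sum_\la s_\la[A]s_\la[B]$.

\section{The factorization in the stable sector}\label{Sproof}

\subsection{Orthogonality}

\begin{lemma}\label{Lorth}
If $m\geq n$, the $F_{\la,\mu}$ of degree $n$ are pairwise orthogonal, and
\[
\LL F_{\la,\mu},F_{\la,\mu}\RR^{-1}=b_{\la,\mu}:=q^{-|\la|}\,b_\la(q,qt)\,b_\mu(qt,t).
\]
\end{lemma}

\begin{proof}
Let a bar denote a second copy of the variables $x$ and $y$. Completing the square in $X$ gives
\begin{equation}\label{square}
\frac1q\,X\bar X+\frac{1-t}{1-q}\,(X+Y)(\bar X+\bar Y)=\frac1q\cdot\frac{1-qt}{1-q}\,Z\bar Z+\frac{1-t}{1-qt}\,Y\bar Y .
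\end{equation}
Indeed, on both sides $X\bar X$ has coefficient $\frac{1-qt}{q(1-q)}$, while $X\bar Y$, $Y\bar X$ and $Y\bar Y$ have coefficient $\frac{1-t}{1-q}$. Apply $\Exp$ and expand the four resulting factors by \eqref{cauchy}. The terms of degree $n$ in $(x,y)$ give
\begin{equation}\label{kernel}
\sum_{|\la|+|\mu|=n}\frac{p_{\la,\mu}\,\bar p_{\la,\mu}}{q^{|\la|}z_\mu(q,t)}=\sum_{|\la|+|\mu|=n}b_{\la,\mu}\,F_{\la,\mu}\,\bar F_{\la,\mu}.
\end{equation}
As $m\geq n$, the $p_{\la,\mu}$ in this sum form a basis. Let $G$ be their Gram matrix, let $D$ be the diagonal matrix of the $b_{\la,\mu}$, and let $C$ be the square matrix whose rows express the $F$'s in the $p$'s. Then \eqref{kernel} says that $G^{-1}=C^{T}DC$. Thus $C$ is invertible, and the Gram matrix of the $F$'s is $CGC^{T}=D^{-1}$.
\end{proof}

\subsection{Triangularity}

\begin{lemma}\label{Ltri}
If $\ell(\la)\leq m$, then $F_{\la,\mu}$ is $m_{\la,\mu}$ plus a linear combination of the $m_{\om,\eta}$ with $(\om,\eta)\prec(\la,\mu)$.
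\end{lemma}

\begin{proof}
Order the monomials $x^\alpha y^\beta$ of a given degree by comparing all the partial sums of the vectors $(\alpha_1,\dots,\alpha_m,\beta_1,\dots,\beta_{N-m})$. On pairs of partitions this is the ordering \eqref{ord2}. Say that a homogeneous polynomial has \emph{leading monomial} $u$ if it equals $u$ plus a combination of smaller monomials. Partial sums are additive, so leading monomials multiply.

The leading monomial of $\Delta(x)$ is $x^{\delta^m}$, and by \eqref{tri} that of $P_\mu^{(qt,t)}[Y]$ is $y^\mu$. For the remaining factor, take an auxiliary alphabet $W$ and write
\[
P_\la^{(q,qt)}[X+W]=\sum_\alpha x^\alpha g_\alpha[W],
\]
where $g_\alpha$ is a homogeneous symmetric function of degree $|\la|-|\alpha|$. By \eqref{tri}, we have $g_\la=1$, and $g_\alpha=0$ unless $|\alpha|_i\leq|\la|_i$ for all $i\leq m$. The substitution $W=\frac{q(1-t)}{1-qt}Y$ alters neither the powers of $x$ nor the total degree $|\la|$, which bounds the remaining partial sums. So $P_\la^{(q,qt)}[Z]$ has leading monomial $x^\la$.

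Therefore $\Delta(x)F_{\la,\mu}$ has leading monomial $x^{\la+\delta^m}y^\mu$. This proves the lemma because, by the bialternant formula for $s_\om$, the coefficient of $m_{\om,\eta}$ in a bisymmetric polynomial $f$ is the coefficient of $x^{\om+\delta^m}y^\eta$ in $\Delta(x)f$.
\end{proof}

\begin{lemma}\label{Lord}
If $m\geq n$, then $(\om,\eta)\preceq(\la,\mu)$ implies $\Om\leq\La$.
\end{lemma}

\begin{proof}
Let $\delta=\delta^M$, where $M$ is $m$ or $m+1$, and fix $k$. By \eqref{union}, it suffices to show that for $i+j=k$,
\[
|\delta|_i+|\om|_i+|\eta|_j\leq|(\la+\delta)\cup\mu|_k .
\]
If $j=0$ or $i\geq\ell(\la)$, then \eqref{ord2} gives $|\om|_i+|\eta|_j\leq|\la|_i+|\mu|_j$, and we conclude by \eqref{union}. Otherwise $i+1\leq k$ and $|\la|_{i+1}\geq i+1$, so that
\[
|\om|_i+|\eta|_j\leq n\leq M=(i+1)+\delta_{i+1}\leq|\la|_{i+1}+\delta_{i+1}.
\]
Adding $|\delta|_i$, we obtain the bound $|\la+\delta|_{i+1}\leq|(\la+\delta)\cup\mu|_k$.
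\end{proof}

\subsection{The factorization}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{Lorth}, \ref{Ltri} and \ref{Lord}, the $F_{\la,\mu}$ satisfy \eqref{cond} for both orderings, and their norms are nonzero. Let $\{P_a\}$ be any solution for one of the orderings, where $a$ runs over the pairs of degree $n$. Then $P_a=F_a+\sum_{b<a}c_bF_b$ for some scalars $c_b$. By induction $P_b=F_b$ for $b<a$, so that $0=\LL P_a,F_b\RR=c_b\LL F_b,F_b\RR$. Hence $P_a=F_a$. The last assertion holds because \eqref{defF} and the $m_{\om,\eta}$ are compatible with setting variables to zero.
\end{proof}

Note that the norm and the kernel expansion of the double Macdonald polynomials have been obtained along the way, in Lemma~\ref{Lorth} and in \eqref{kernel}.

\section{Beyond the stable sector}\label{Sext}

We now prove Theorem~\ref{ext}. Fix $(\la,\mu)$ of degree $n$, write $\ell=\ell(\la)$ and $F=F_{\la,\mu}$, and assume that
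\begin{equation}\label{hyp}
\ell+\mu_1\leq m<n,
\end{equation}
the case $m\geq n$ being already settled. Three further properties of Macdonald polynomials are used \cite[VI, \S7 and (5.1)]{Mac}.
\begin{enumerate}
\item[(a)] $P_\la[A+B]=\sum_{\nu\subseteq\la}P_\nu[A]\,P_{\la/\nu}[B]$, where the skew function $P_{\la/\nu}$ is homogeneous of degree $|\la|-|\nu|$.
\item[(b)] If $A$ is a sum of at most $k$ variables, then $P_{\la/\nu}[A]=0$ unless each column of $\la/\nu$ has at most $k$ cells.
\item[(c)] $P_\nu^{(q,t)}\bigl[-\frac{1-q}{1-t}A\bigr]=(-1)^{|\nu|}\,b_{\nu'}(t,q)\,P_{\nu'}^{(t,q)}[A]$.
\end{enumerate}

\subsection{Orthogonality}

\begin{lemma}\label{Lorth2}
Under the assumption \eqref{hyp}, $\LL F,m_{\om,\eta}\RR=0$ whenever $\Om<\La$.
\end{lemma}

\begin{proof}
First enlarge the alphabet $x$ to $n$ variables, leaving $y$ as it is. Let $V_k$ be the span of the $p_{\rho,\tau}$, of all degrees, with $\ell(\rho)\leq k$. The Littlewood--Richardson rule gives $V_kV_l\subseteq V_{k+l}$. For any parameters, $P_\kappa[-X]$ is a combination of the $s_\sigma[-X]=\pm s_{\sigma'}[X]$ with $\sigma\leq\kappa$, and so it lies in $V_{\kappa_1}$. Now write
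\[
Z=\frac{1-q}{1-qt}\,X+\frac{q(1-t)}{1-qt}\,(X+Y),\qquad Y=-X+(X+Y).
\]
By (a) and (c), the first factor of $F$ is a sum of terms $P_{\nu'}^{(qt,q)}[-X]\,g[X+Y]$, with $\nu\subseteq\la$ and $g$ a symmetric function. It thus lies in $V_\ell$. By (a), the second factor lies in $V_{\mu_1}$. Hence $F\in V_m$.

Returning to $m$ variables sends $p_{\rho,\tau}$ to zero if $\ell(\rho)>m$, and to the basis element of the same name and the same norm otherwise. Since $F\in V_m$, the number $\LL F,m_{\om,\eta}\RR$ is therefore the same for $m$ variables as for $n$. In $n$ variables, Lemma~\ref{Ltri} shows that $m_{\om,\eta}$ is a combination of the $F_{\rho,\tau}$ with $(\rho,\tau)\preceq(\om,\eta)$. By Lemma~\ref{Lorth}, the scalar product vanishes unless $(\om,\eta)\succeq(\la,\mu)$.

It remains to see that $(\om,\eta)\succeq(\la,\mu)$ and $\Om\leq\La$ force $\Om=\La$. As $m-\ell\geq\mu_1$, the first $\ell+1$ entries of $\La^\cd$ are those of $\la+\delta^{m+1}$. So for $i\leq\ell+1$,
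\[
|\la+\delta^{m+1}|_i\leq|\om+\delta^{m+1}|_i\leq|\Om^\cd|_i\leq|\La^\cd|_i=|\la+\delta^{m+1}|_i ,
\]
which gives $\om=\la$. Then $\eta\geq\mu$, whence $\Om^*\geq\La^*$ by \eqref{union}. Thus $\Om^*=\La^*$ and $\eta=\mu$.
\end{proof}

\subsection{Triangularity}
The degree bound in the next proof comes from the vanishing outside a hook that underlies the polynomials of Sergeev and Veselov \cite{SV}.

\begin{lemma}\label{Ltri2}
Under the assumption \eqref{hyp}, if $m_{\om,\eta}$ occurs in $F$ then $\Om\leq\La$.
\end{lemma}

\begin{proof}
Fix $i,j\geq0$, and put $k=i+j$ and $d=\max(\ell-k,0)$. Let $\deg$ be the total degree in $x_1,\dots,x_i,y_1,\dots,y_j$, where variables with out-of-range indices are omitted. Let $A$ be the sum of these variables, and let $B=y_1+\cdots+y_j$. Then
\[
Z=-\frac{1-q}{1-qt}\,B+A+E,
\]
where $E$ involves only the other variables. By (a), with parameters $(q,qt)$,
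\[
P_\la[Z]=\sum_{\sigma\subseteq\nu\subseteq\la}P_\sigma\!\left[-\frac{1-q}{1-qt}B\right]P_{\nu/\sigma}[A]\;P_{\la/\nu}[E].
\]
A nonzero term has $\deg=|\nu|$. By (c) and (b) it has $\sigma_1\leq j$, and by (b) the columns of $\nu/\sigma$ have at most $k$ cells. The cells of $\nu$ below row $k$ therefore lie in the first $j$ columns, so that $|\nu|\leq|\la|_k+jd$. Moreover $\deg P_\mu^{(qt,t)}[Y]=|\mu|_j$ and $\deg\Delta(x)=|\delta^m|_i$. Since $x^{\om+\delta^m}y^\eta$ occurs in $\Delta(x)F$, we get
\begin{equation}\label{bound}
|\om|_i+|\eta|_j\leq|\la|_k+jd+|\mu|_j .
\end{equation}

Now let $\delta=\delta^M$, where $M$ is $m$ or $m+1$. We claim that
\begin{equation}\label{claim}
|\delta|_i+jd+|\mu|_j\leq|\delta\cup\mu|_k .
\end{equation}
For $k\geq\ell$ this follows from \eqref{union}. For $k<\ell$ it follows from
\[
jd+|\mu|_j\leq j(\ell-k+\mu_1)\leq j(M-k)\leq\delta_{i+1}+\cdots+\delta_k .
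\]
Finally, $M-\ell\geq\mu_1$ implies $\la+(\delta\cup\mu)=(\la+\delta)\cup\mu$. So \eqref{bound} and \eqref{claim} give
\[
|\om+\delta|_i+|\eta|_j\leq|(\la+\delta)\cup\mu|_k\qquad\text{whenever } i+j=k,
\]
and $\Om\leq\La$ by \eqref{union}.
\end{proof}

\subsection{The factorization}

\begin{proof}[Proof of Theorem~\ref{ext}]
Let $U$ be the span of the $m_{\om,\eta}$ with $\Om<\La$, which is also the span of the $P_\Om$ with $\Om<\La$. The difference $F-P_\La$ belongs to $U$ by Lemmas~\ref{Ltri} and \ref{Ltri2}, and it is orthogonal to $U$ by Lemma~\ref{Lorth2}. The $P_\Om$ have nonzero norms, as they belong to an orthogonal basis of a nondegenerate form. Hence $F=P_\La$.
\end{proof}

\begin{remark}
The bound in Theorem~\ref{ext} cannot be lowered by one in general. For $m=1$ and $\la=\mu=(1)$, the product $F=ZY$ contains $m_{\emptyset,(2)}$. The corresponding $\Om^*=(2)$ is not dominated by $\La^*=(1,1)$, so that $F\neq P_\La$.
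\end{remark}

\section{Conclusion}

The exponent of the kernel of \eqref{sp} is a symmetric bilinear form in $X$ and $Y$, and it is diagonal in the coordinates $(X,X+Y)$ as well as in the coordinates $(Z,Y)$. The first diagonalization defines the scalar product. The second is the one adapted to the ordering of the monomials, and it produces the factorization.

For $m<n$ the identity \eqref{kernel} still holds, but the $F_{\la,\mu}$ on its right-hand side outnumber the dimension of the space, so it no longer forces them to be orthogonal. Theorem~\ref{ext} shows that those with $\ell(\la)+\mu_1\leq m$ are nevertheless Macdonald superpolynomials.

\end{document}
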